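\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Yb}{\overline{Y}}

\title{Exact tail asymptotics of the double QBD process:\\
A short proof for the coordinate and diagonal directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained derivation of the exact tail asymptotics of a stable skip-free reflecting random walk in the quadrant. It covers the probabilities on the axes and the marginal distributions in the coordinate and diagonal directions, including the periodic case. Neither the convergence domain theorem nor a Riemann surface is needed. The main step takes the minimum of a harmonic function and a Lyapunov function, and shows at once that none of the candidate singularities is cancelled. We recover the theorems of Kobayashi and Miyazawa and correct several of their cases. A tandem queue and two other examples show that the corrections are necessary.
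\end{abstract}

\section{Introduction}

A double quasi-birth-and-death (QBD) process is a Markov chain on $\mathbb Z_+^2$ which moves to neighbouring sites, with one step distribution in the interior, one on each half axis and one at the origin. Its stationary distribution is rarely explicit, so one asks how its tails decay. We say that $p(n)\ge0$ has \emph{exact asymptotic} $h(n)$ with \emph{oscillation} $b\in[-1,1]$ if
\[
p(n)/h(n)=C\,(1+b(-1)^n)+o(1),\qquad n\to\infty,
\]
for some $C>0$. We will always have $h(n)=n^\kappa\rho^{-n}$ with $\rho>1$. Then $\sum_{m\ge n}p(m)$ has the same exact asymptotic, without oscillation if $b=0$, so it is enough to treat point probabilities.

Miyazawa \cite{Mi} found the decay rates of this process. Kobayashi and Miyazawa \cite{KM} derived the exact asymptotics on the axes and for the marginal distributions, adapting the work of Dai and Miyazawa \cite{DM} on reflecting Brownian motion. Their proof rests on the convergence domain theorem of \cite{KM2}, a paper which uses the large deviation bounds of \cite{BM} and Markov additive processes. It also takes the location of the branch points from \cite{FIM}. Li and Zhao \cite{LZ} studied the same problem through the analytic continuation theory of \cite{FIM}. Ozawa and Kobayashi \cite{OK} added a background chain. Ignatiouk-Robert \cite{IR} gave an extensive analysis of Green functions which allows unbounded upward jumps.

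Our aim is to prove the theorems of \cite{KM} directly from the stationary equation. It is easy to list the possible singularities of the generating functions. The difficulty is to show that there is none earlier, and that the first one on the list is really present. Both facts will come from one identity, \eqref{flux} below. Applied to a truncated Lyapunov function, it gives convergence (Lemmas \ref{drift} and \ref{radii}). Applied to the minimum of that function and a harmonic function, it gives strict positivity of the leading coefficients (Lemma \ref{pos}). After that we only count orders of poles. Apart from the stability condition, which is a standing hypothesis, the only result we quote is the transfer theorem of singularity analysis.

Several ingredients are known. The kernel equation and the three categories are those of \cite{KM,Mi}. Lemmas \ref{stab} and \ref{drift} are versions of the geometric stability condition and the stationary inequality of \cite{KM2}. The expansion of the kernel root with nonnegative coefficients is its first passage representation, used in \cite{IR,OK}. Harmonic functions enter the constants in \cite{FM,IR}, and taking minima of superharmonic functions is classical. What we add is the comparison in Lemma \ref{pos}, the short argument for Lemma \ref{radii}, and the uniform treatment of the cases which they allow.

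Some cases of the theorems of \cite{KM} are false as printed. We prove statements which cover all parameter values, and explain the differences in Remarks \ref{rem1}--\ref{rem3}. The theorems of \cite{KM} are numbered as they appear in its arXiv version.

The paper has seven sections. Section \ref{s2} introduces the model and proves convergence, and Section \ref{s3} prepares the analytic tools. The asymptotics are derived in Section \ref{s4}, and extended in Section \ref{s5} to axes which can be left only through the origin. Section \ref{s6} contains the examples, and Section \ref{s7} some final remarks.

\section{Double QBD process and radii of convergence}\label{s2}

Partition $S=\mathbb Z_+^2$ into the origin $S_0$, the faces $S_1=\{(i,0);i\ge1\}$ and $S_2=\{(0,j);j\ge1\}$, and the interior $S_+$. On $S_k$ the chain has increment $\xi^{(k)}\in\{-1,0,1\}^2$, which keeps it in $S$. Let $T$ be its transition operator, and put
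\[
\gamma_k(x,y)=E\big(x^{\xi^{(k)}_1}y^{\xi^{(k)}_2}\big),\qquad m=E\xi^{(+)},\qquad m^{(k)}=E\xi^{(k)}.
\]
We assume the following.
\begin{itemize}
\item[(i)] The support of $\xi^{(+)}$ lies in no closed half plane bounded by a line through $0$.
\item[(ii)] The chain is irreducible.
\item[(iii)] $m\ne0$.
\item[(iv)] At least one of $m_1,m_2$ is negative. For $\{k,l\}=\{1,2\}$, we have $m_km^{(k)}_l<m_lm^{(k)}_k$ if $m_l<0$, and $m^{(k)}_k<0$ if $m_l\ge0=m^{(k)}_l$.
\end{itemize}
Condition (i) says that the free walk is irreducible on the two dimensional lattice which it generates. Condition (iv) is the criterion, assumed in \cite{KM}, for the stationary distribution $\nu$ to exist (see \cite{FMM,KM2}). Let $L=(L_1,L_2)$ have distribution $\nu$.

As in \cite{KM}, conditions (v-a), (v-b) and (v-c) mean that $\xi^{(+)}$, $\xi^{(1)}$ and $\xi^{(2)}$, respectively, has an odd coordinate sum with positive probability. The case in which (v-a) fails is called \emph{arithmetic}. We call $S_k$ \emph{open} if $m^{(k)}_{3-k}>0$, and \emph{closed} otherwise. Until Section \ref{s5}, where it is removed, we also assume:
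\begin{itemize}
\item[(vi)] On a closed face, the chain moves one step towards the origin with probability one.
\end{itemize}
Every statement below has a mirror image, obtained by exchanging the coordinates.

\subsection{Geometry of the kernel}

Let $\Gamma_k=\{(x,y)\in(0,\infty)^2;\gamma_k(x,y)<1\}$. Convexity and gradients always refer to the coordinates $(\log x,\log y)$. In these coordinates each $\gamma_k$ is convex. By (i) and (iii), $\gamma_+$ is strictly convex and $\Gamma_+$ is bounded and nonempty.

Let $x_{\max}$ and $y_{\max}$ be the largest coordinates on $\partial\Gamma_+$. For $1\le x\le x_{\max}$, let $Y(x)\le\Yb(x)$ be the roots $y$ of $\gamma_+(x,y)=1$. Then $\log Y$ is strictly convex, $\log\Yb$ is strictly concave, and $Y(1)\le1\le\Yb(1)$. Let $X(y)$ be the mirror image of $Y(x)$, and put
\[
G_1(x)=\gamma_1(x,Y(x)),\qquad G_2(y)=\gamma_2(X(y),y).
\]

\begin{lemma}\label{stab}
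$\Gamma_+\cap\Gamma_1$ contains points with $x>1$ arbitrarily close to $(1,1)$. If $m_1<0$, they can be chosen with $y<1$.
\end{lemma}
\begin{proof}
The points $(e^\epsilon,e^{s\epsilon})$ with small $\epsilon>0$ will do if $m_1+sm_2<0$ and $m^{(1)}_1+sm^{(1)}_2<0$. By (iv), we can take $s$ slightly larger than $-m_1/m_2$ if $m_2<0$, and $s$ very negative if $m_2\ge0$. In both cases $s<0$ when $m_1<0$.
\end{proof}

Let $\alpha_k>1$ be the supremum of the $k$-th coordinate on $\Gamma_+\cap\Gamma_k$. Since this set is convex and $\gamma_1$ is nondecreasing in $y$,
\begin{equation}\label{G}
G_1<1\text{ on }(1,\alpha_1),\qquad\text{and}\qquad G_1(\alpha_1)=1\ \text{ or }\ \alpha_1=x_{\max}.
\end{equation}
By (vi), $G_1(x)=1$ can hold for an $x>1$ only if $S_1$ is open.

\begin{lemma}\label{cross}
If $1<x\le x_{\max}$ and $1<y\le y_{\max}$, then $Y(x)<y$ or $X(y)<x$.
\end{lemma}
\begin{proof}
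Suppose not. The gradient $(n_1,n_2)$ of $\gamma_+$ at $(x,Y(x))$ has $n_2\le0$, and every other point $(x',y')$ of $\partial\Gamma_+$ satisfies
\[
n_1\log(x'/x)+n_2\log(y'/Y(x))<0.
\]
Taking $(1,1)$ gives $n_1>0$. Then $(X(y),y)$ violates the inequality, so it equals $(x,Y(x))$. But the gradient at $(X(y),y)$ has first entry at most $0$.
\end{proof}

The model is in category II if $Y(\alpha_1)\ge\alpha_2$, in category III if $X(\alpha_2)\ge\alpha_1$, and in category I otherwise. Lemma \ref{cross} shows that these are exclusive. Define
\[
\tau_1=\max\{x\in[1,\alpha_1];Y(x)\le\alpha_2\},\qquad
\tau_2=\max\{y\in[1,\alpha_2];X(y)\le\alpha_1\}.
\]
Both exceed $1$. From the definitions and Lemma \ref{cross},
\begin{equation}\label{cat}
\begin{array}{ll}
\tau_1=\alpha_1,\quad Y(\tau_1)<\tau_2&\text{in categories I and III},\\
Y(\tau_1)=\tau_2=\alpha_2,\quad X(\tau_2)<\tau_1&\text{in category II}.
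\end{array}
\end{equation}
By convexity, $Y<\tau_2$ on $[1,\tau_1)$. In \cite{KM}, our $\alpha_k$, $\tau_k$, $Y$ and $\Yb$ are written $u^{(k,\Gamma)}_k$, $\tilde\tau_k$, $\underline\zeta_2$ and $\overline\zeta_2$.

\subsection{Convergence of the generating functions}

Let $\varphi(x,y)=E(x^{L_1}y^{L_2})$, and let $\varphi_+(x,y)$, $\varphi_1(x)$ and $\varphi_2(y)$ be the contributions of $S_+$, $S_1$ and $S_2$. Wherever $\varphi$ converges absolutely and $xy\ne0$, stationarity gives
\begin{equation}\label{stat}
(1-\gamma_+(x,y))\varphi_+(x,y)=(\gamma_1(x,y)-1)\varphi_1(x)+N(x,y),
\end{equation}
where
\[
N(x,y)=(\gamma_2(x,y)-1)\varphi_2(y)+(\gamma_0(x,y)-1)\nu(0,0).
\]
Since $\varphi_2(0)=0$, the function $N$ is analytic wherever $\varphi_2$ is.

Let $A=S_0\cup S_2$ be the vertical axis, and put $\Phi(f)=\sum_{A}\nu\,(Tf-f)$. Thus $\Phi(f)=N(x,y)$ for $f(i,j)=x^iy^j$. If $f\ge0$ is $\nu$-integrable, then $\nu T=\nu$ gives
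\begin{equation}\label{flux}
\Phi(f)=\sum_{S\setminus A}\nu\,(f-Tf).
\end{equation}

\begin{lemma}\label{drift}
Let $(x,y)\in\Gamma_+$, $1<x<\alpha_1$ and $\varphi_2(y)<\infty$. There are a $\nu$-integrable function $g$ and constants $\theta\in(0,1)$ and $C$ such that $x^iy^j\le g(i,j)\le Cx^iy^j$ on $S$, and $Tg\le\theta g$ off $A$. In particular, $\varphi(x,y)<\infty$.
\end{lemma}
\begin{proof}
By \eqref{G}, there is $y_0\le y$ with $(x,y_0)\in\Gamma_+\cap\Gamma_1$. Put $g(i,j)=x^i(y^j+By_0^j)$. On $S_+$, the ratio $Tg/g$ is at most $\max(\gamma_+(x,y),\gamma_+(x,y_0))<1$. On $S_1$ it is a constant, which tends to $\gamma_1(x,y_0)<1$ as $B\to\infty$. Fix $B$ large. Then \eqref{flux} for $f=g\wedge n$ gives
\[
\sum_{S\setminus A}\nu\,\big(g\wedge n-(\theta g)\wedge n\big)\le\sum_A\nu\,Tg<\infty.
\]
The summands on the left are nonnegative and tend to $(1-\theta)\nu g$, so Fatou's lemma completes the proof.
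\end{proof}

\begin{lemma}\label{radii}
The radius of convergence $r_k$ of $\varphi_k$ is at least $\tau_k$, for $k=1,2$.
\end{lemma}
\begin{proof}
Say $m_1<0$. Lemmas \ref{stab} and \ref{drift}, with $y<1$, give $r_1>1$. Their mirror images, with $x<r_1$, then give $r_2>1$.

If $r_1<\alpha_1$, then $Y(r_1)\ge r_2$. Otherwise Lemma \ref{drift} would apply with $x$ slightly above $r_1$ and $y$ slightly above $Y(x)$. Likewise, $r_2<\alpha_2$ implies $X(r_2)\ge r_1$.

Now suppose $r_1<\tau_1$. Then $r_2\le Y(r_1)<\tau_2\le\alpha_2$, and hence $X(r_2)\ge r_1$. This contradicts Lemma \ref{cross}. The case $r_2<\tau_2$ is symmetric.
\end{proof}

\section{Analytic function method}\label{s3}

\subsection{The kernel root in the complex plane}

Write
\[
\gamma_+(x,y)=p_{-1}(x)y^{-1}+p_0(x)+p_1(x)y,\qquad \gamma_1(x,y)=q_0(x)+q_1(x)y.
\]
Call a complex number $z$ \emph{ordinary} if $z\ne|z|$ and, in the arithmetic case, also $z\ne-|z|$. For a given radius $\rho\in(1,x_{\max}]$, we use the local variables
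\[
t=(1-z/\rho)^{1/\ell},\qquad t_-=(1+z/\rho)^{1/\ell},\qquad \ell=1+1(\rho=x_{\max}).
\]

\begin{lemma}\label{root}
Let $F=f_0+f_1Y$, where $f_0$ and $f_1\ne0$ are Laurent polynomials with nonnegative coefficients, and let $1<\rho\le x_{\max}$.
\begin{itemize}
\item[(a)] $F$ extends analytically to $1<|z|<\rho$, with $|F(z)|\le F(|z|)$. It continues across each ordinary point of $|z|=\rho$, and $|F(z)|<F(\rho)$ there.
\item[(b)] Near $\rho$, $F$ is analytic in $t$. If $\ell=2$, or if $F<F(\rho)$ on $(1,\rho)$, then $F(\rho)-F(z)=Ct+O(t^2)$ with $C>0$.
\item[(c)] In the arithmetic case $Y$ is odd, so $F$ is analytic in $t_-$ near $-\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to consider $F=Y$, except in the case $\ell=1$ of (b). Put $Y_0=0$ and $Y_{n+1}=p_{-1}+p_0Y_n+p_1Y_n^2$. These Laurent polynomials have nonnegative coefficients which increase with $n$. For $1\le x\le x_{\max}$, $Y_n(x)$ increases to the smallest fixed point, which is $Y(x)$. Hence $Y$ is a Laurent series with nonnegative coefficients. It converges uniformly on $1\le|z|\le x_{\max}$, where it satisfies
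\begin{equation}\label{quad}
Y=p_{-1}+p_0Y+p_1Y^2.
\end{equation}
In the arithmetic case $p_{\pm1}$ are odd and $p_0$ is constant, so $Y$ is odd.

Let $z=\omega\rho$ with $|\omega|=1$, and suppose $Y(z)=\eta Y(\rho)$ with $|\eta|=1$. Comparing $\gamma_+(z,Y(z))=1$ with $\gamma_+(\rho,Y(\rho))=1$ gives $\omega^i\eta^j=1$ for every possible value $(i,j)$ of $\xi^{(+)}$. By (i), these values generate $\mathbb Z^2$ under (v-a), and the same lattice as $(1,1),(1,-1)$ otherwise. So $z$ is not ordinary. At an ordinary point we therefore have $|Y(z)|<Y(\rho)$, and
\[
|p_0(z)+2p_1(z)Y(z)|<p_0(\rho)+2p_1(\rho)Y(\rho)\le1.
\]
The last inequality holds because $Y(\rho)$ is the smaller root of \eqref{quad}. The implicit function theorem now continues $Y$ across $z$, which proves (a).

If $\ell=1$, then (b) follows from the convexity of $F$. If $\ell=2$, then $\partial_x\gamma_+>0$, $\partial_y\gamma_+=0$ and $\partial_y^2\gamma_+>0$ at $(\rho,Y(\rho))$. Near this point the curve is $z=\rho-C'(y-Y(\rho))^2+\cdots$ with $C'>0$, and inverting this series gives (b).
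\end{proof}

For $1<|z|<\tau_1$, Lemmas \ref{drift} and \ref{radii} give $\varphi(|z|,y)<\infty$ for some $y>Y(|z|)$. We may thus substitute $(z,Y(z))$ into \eqref{stat}, the isolated zeros of $Y$ being covered by continuity. This yields
\begin{equation}\label{kernel}
\varphi_1(z)=\frac{N(z,Y(z))}{1-G_1(z)},\qquad 1<|z|<\tau_1.
\end{equation}
Let $N[z;y,y']=(N(z,y)-N(z,y'))/(y-y')$, read as $\partial_yN(z,y)$ when $y=y'$, and put
\[
M(z,y)=q_1(z)\varphi_1(z)+N[z;y,Y(z)].
\]
By \eqref{kernel}, the right side of \eqref{stat} at $(z,y)$ equals $(y-Y(z))M(z,y)$.

\subsection{A key lemma on positivity}

\begin{lemma}\label{pos}
Let $(x,y)\in\partial\Gamma_+$ with $1<x\le\tau_1$ and $y<\tau_2$. Assume that the closure of $\Gamma_+$ contains a point $(x',y')$ with $x'<x$ and $y'>y$. This assumption always holds if $y=Y(x)$.
\begin{itemize}
\item[(a)] If $y=Y(x)$ and $G_1(x)=1$, then $N(x,y)>0$.
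\item[(b)] If $y=\Yb(x)$ and $G_1(x)<1$, then $M(x,y)>0$.
\end{itemize}
In (b), the value $\varphi_1(x)$ is given by \eqref{kernel} also for $x=\tau_1$.
\end{lemma}
\begin{proof}
At $(x,Y(x))$ we have $\partial_y\gamma_+<0$ or $\partial_x\gamma_+>0$, which gives the claim about $y=Y(x)$.

We first write the two quantities as $\Phi(H)$. In case (a), let $H(i,j)=x^iy^j$, so that $\Phi(H)=N(x,y)$. In case (b), let
\[
H(i,j)=x^i\big\{(1-G_1(x))D_j+q_1(x)Y(x)^j\big\},\qquad D_j=\frac{y^j-Y(x)^j}{y-Y(x)},
\]
with $D_j=jy^{j-1}$ if the two roots coincide. Then $\Phi(H)=(1-G_1(x))M(x,y)$. In both cases $H\ge0$ and $TH=H$ off $A$. To check this on $S_1$ in case (b), note that $T-I$ maps $x^iD_j$ to $q_1(x)x^i$ and $x^iY(x)^j$ to $(G_1(x)-1)x^i$ there.

By strict convexity, we can move $(x',y')$ towards $(x,y)$ so that it lies in $\Gamma_+$, with $1<x'<x$ and $y<y'<\tau_2$. Take $g$ from Lemma \ref{drift} for this point. Since $y'>y$, we can multiply $g$ by a constant so that $g\ge H$ on $A$. Since $x'<x$, we still have $g(i,1)<H(i,1)$ for large $i$.

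Let $f=H\wedge g$, which is $\nu$-integrable. On $A$, we have $f=H$ and $Tf\le TH$. Off $A$, we have $Tf\le H\wedge\theta g\le f$, and the last inequality is strict where $g<H$. Hence \eqref{flux} gives
\[
\Phi(H)\ge\Phi(f)=\sum_{S\setminus A}\nu\,(f-Tf)>0.\qedhere
\]
\end{proof}

\subsection{Inversion formula}

Call $f(z)=\sum f_nz^n$ \emph{admissible at} $\rho$ if it is analytic in $|z|<\rho$, continues across each ordinary point of $|z|=\rho$, and is a meromorphic function of $(1\mp z/\rho)^{1/2}$ near $\pm\rho$. Let $\kappa_\pm(f)$ be the largest $\kappa\notin\{-1,-2,\dots\}$ such that $(1\mp z/\rho)^{-\kappa-1}$ occurs in the expansion at $\pm\rho$. Put $\kappa_\pm(f)=-\infty$ if there is no such term. Thus a pole of order $d\ge1$ in $t$ gives $\kappa_+=d/\ell-1$. A function analytic in $t$ has $\kappa_+\le-3/2$, with equality exactly when $\ell=2$ and the coefficient of $t$ is nonzero.

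\begin{lemma}[Transfer theorem; Theorem VI.5 of \cite{FS}]\label{inv}
Let $f$ be admissible at $\rho$, and let $\kappa=\max(\kappa_+(f),\kappa_-(f))$. If $\kappa=-\infty$, then $f$ is analytic in a larger disc. Otherwise
\[
f_n=(C_++C_-(-1)^n+o(1))\,n^\kappa\rho^{-n},
\]
where $C_\pm\ne0$ if and only if $\kappa_\pm(f)=\kappa$.
\end{lemma}

If all $f_n\ge0$, then $C_+\ge|C_-|$, so $\kappa=\kappa_+(f)$. If this is finite, $f_n$ has exact asymptotic $n^{\kappa}\rho^{-n}$, with $b=0$ when $\kappa_-(f)<\kappa_+(f)$. It also follows that $\kappa_+$ is monotone in the coefficients, among admissible series with nonnegative coefficients.

\section{Exact tail asymptotics}\label{s4}

\subsection{The boundary probabilities}

Define
\[
d=1(G_1(\tau_1)=1)+1(\text{category II}),\qquad \ell=1+1(\tau_1=x_{\max}).
\]

\begin{theorem}\label{thm1}
Under (i)--(iv) and (vi), $\nu(n,0)$ has exact asymptotic $h_1(n)=n^{\kappa_1}\tau_1^{-n}$, where $\kappa_1=d/\ell-1$ if $d\ge1$, and $\kappa_1=-3/2$ if $d=0$. Explicitly,
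\[
\begin{array}{l|cc}
\kappa_1&\text{categories I, III}&\text{category II}\\ \hline
\tau_1<\alpha_1&\text{impossible}&0\\
\tau_1=\alpha_1<x_{\max}&0&1\\
\tau_1=x_{\max},\ G_1(\tau_1)=1&-1/2&0\\
\tau_1=x_{\max},\ G_1(\tau_1)<1&-3/2&-1/2
\end{array}
\]
The oscillation is $0$ under (v-a), and also under the condition
\begin{equation}\label{noosc}
G_1(\tau_1)=1\text{ and (v-b) holds},\quad\text{or}\quad\text{the category is II and (v-c) holds}.
\end{equation}
The mirror image gives the exact asymptotic $h_2(n)=n^{\kappa_2}\tau_2^{-n}$ of $\nu(0,n)$.
\end{theorem}

\begin{remark}\label{rem1}
This contains Theorems 2, 3 and 6--9 of \cite{KM}. As in the proofs there, the condition $u^{(1,\mathrm r)}_1=u^{(1,\max)}_1$ is read as $G_1(x_{\max})=1$. There is one exception. Theorem 7 of \cite{KM} excludes oscillation when $\tau_1<\alpha_1$, even if (v-c) fails. Example \ref{ex3} shows that it can occur.
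\end{remark}

\begin{proof}[Proof of Theorem \ref{thm1}]
We examine \eqref{kernel} on $|z|=\tau_1$. At an ordinary point, $|Y(z)|<\tau_2$ and $|G_1(z)|<1$, by Lemma \ref{root} or because $G_1(z)=1/z$. So $\varphi_1$ is analytic there. At $\tau_1$, the denominator $1-G_1$ is nonzero if $G_1(\tau_1)<1$. Otherwise $S_1$ is open, and the denominator has a simple zero in $t$ by \eqref{G} and Lemma \ref{root}(b).

\emph{Categories I and III.} By \eqref{cat}, $N$ is analytic at $(\tau_1,Y(\tau_1))$. If $G_1(\tau_1)=1$, Lemma \ref{pos}(a) shows that $\varphi_1$ has a simple pole in $t$. Otherwise $\tau_1=x_{\max}$ by \eqref{G}. Then $\varphi_1(z)$ is the value at $(z,Y(z))$ of the analytic function $N/(1-\gamma_1)$. The derivative of this function in $y$ at $(\tau_1,Y(\tau_1))$ is
\[
M(\tau_1,Y(\tau_1))/(1-G_1(\tau_1)),
\]
which is positive by Lemma \ref{pos}(b). By Lemma \ref{root}(b), the coefficient of $t$ in $\varphi_1$ is nonzero.

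\emph{Category II.} We first use only that $\gamma_+(\tau_1,\tau_2)=1$ and $X(\tau_2)<\tau_1$. Then the category is not III, and $\tau_2=\alpha_2<y_{\max}$ because $\partial\Gamma_+$ has two points at height $\tau_2$. Hence $G_2(\tau_2)=1$ and $S_2$ is open. By the mirror image of the previous case, $\varphi_2$ has a simple pole at $\tau_2$. Moreover, $\gamma_2(\tau_1,\tau_2)>\gamma_2(X(\tau_2),\tau_2)=1$. Therefore
\begin{equation}\label{pole}
N(z,y)=\frac{C(z)}{\tau_2-y}+N_0(z,y),\qquad C(\tau_1)>0,
\end{equation}
where $C$ is a polynomial and $N_0$ is analytic near $\{\tau_1\}\times[0,\tau_2]$. In category II, $\tau_2-Y(z)$ has a simple zero in $t$ by Lemma \ref{root}(b). So the numerator of \eqref{kernel} has a simple pole, and $\varphi_1$ has a pole of order $d$ in $t$.

\emph{The point $-\tau_1$ in the arithmetic case.} Here $Y$ is odd, so $G_1(-\tau_1)=1$ only if $G_1(\tau_1)=1$ and (v-b) fails. Then $G_1$ is even, and the zero of $1-G_1$ is simple in $t_-$. Outside category II, this is the only source of a pole. In category II, the mirror image of what was just shown says that $\varphi_2$ has at most a simple pole at $-\tau_2$, and none under (v-c). Thus $\varphi_1$ is meromorphic in $t_-$. Under \eqref{noosc}, we have $d\ge1$ and its pole has order less than $d$.

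Hence $\varphi_1$ is admissible at $\tau_1$ with $\kappa_+=\kappa_1$, and $\kappa_-<\kappa_1$ under (v-a) or \eqref{noosc}. Lemma \ref{inv} completes the proof.
\end{proof}

\subsection{The marginal distributions}

We treat $L_1+cL_2$ for $c=0$ and $c=1$ together. If $c=1$, label the coordinates so that $\tau_1\le\tau_2$. Put $w=\tau_1^c$. Then $w\le\tau_2$, with equality only if $c=1$ and $\tau_1=\tau_2$.

\begin{theorem}\label{thm2}
Under (i)--(iv) and (vi), $P(L_1+cL_2=n)$ has the following exact asymptotic.
\begin{itemize}
\item[(a)] If $w>\Yb(\tau_1)$, it is $\sigma^{-n}$, where $\sigma>1$ is the root of $\gamma_+(\sigma,\sigma^c)=1$.
\item[(b)] If $w<\Yb(\tau_1)$ and $w<\tau_2$, it is $h_1(n)$.
\item[(c)] If $w=\Yb(\tau_1)<\tau_2$, it is $n^{(d+1)/\ell-1}\tau_1^{-n}$.
\item[(d)] If $w=\tau_2\le\Yb(\tau_1)$, it is $h_1(n)+h_2(n)$ when $\gamma_+(w,w)<1$, and $n\tau_1^{-n}$ when $\gamma_+(w,w)=1$.
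\end{itemize}
The oscillation is $0$ under (v-a). It is also $0$ in (b) under \eqref{noosc}, and in (a) and (c) if $c=0$.
\end{theorem}

\begin{remark}\label{rem2}
The cases are exhaustive because $Y(\tau_1)\le\tau_2$. They give Theorems 4 and 5 of \cite{KM} and the arithmetic versions outlined there, with the following changes.
\begin{itemize}
\item In Theorems 4(d) and 5(e), a factor $n^{-1/2}$ is needed if $G_1(x_{\max})<1$.
\item The asymptotic is $h_1(n)$ in Theorem 5(a) if $Y(\tau_1)>\tau_1$, and in Theorem 5(c) if $Y(\tau_1)=\tau_1<\tau_2$.
\item In Theorem 5(b) with $\tau_1=\tau_2$, the labels must be chosen so that $\kappa_1\ge\kappa_2$.
\end{itemize}
Examples \ref{ex1} and \ref{ex2} show that the first two changes are needed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
The generating function of $L_1+cL_2$ is
\[
\psi(z)=\psi_+(z)+\varphi_1(z)+\varphi_2(z^c)+\nu(0,0),\qquad \psi_+(z)=\varphi_+(z,z^c).
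\]
Equation \eqref{stat} continues $\psi_+$ meromorphically to $|z|<\tau_1$. There are no poles in $|z|\le1$, where $\psi_+$ is bounded. By \eqref{quad},
\[
z^c(1-\gamma_+(z,z^c))=(z^c-Y(z))(1-K(z)),\qquad K(z)=p_0(z)+p_1(z)(z^c+Y(z)).
\]
Cancelling $z^c-Y(z)$ in \eqref{stat}, we get
\begin{equation}\label{marg}
\psi_+(z)=\frac{z^cM(z,z^c)}{1-K(z)},\qquad 1<|z|<\tau_1.
\end{equation}
Lemma \ref{root} applies to $K$, and $1-K(x)=p_1(x)(\Yb(x)-x^c)$ for real $x$.

Let $\rho$ be the largest $x\in[1,\tau_1]$ with $x^c\le\Yb(x)$. In cases (b)--(d), $\rho=\tau_1$. In case (a), $\rho<\tau_1$, $\rho^c=\Yb(\rho)$ and $\Yb<\tau_2$ on $[\rho,\tau_1]$. Since $(X(\tau_2),\tau_2)\in\partial\Gamma_+$ and $X(\tau_2)\le\tau_1$, it follows that
\begin{equation}\label{nw}
X(\tau_2)<\rho,\qquad \tau_2>\rho^c\qquad\text{in case (a)}.
\end{equation}
Also $\rho>1$, so that $\rho=\sigma$. Indeed, $\rho=1$ would give $\Yb(1)=1$, hence $m_2\ge0>m_1$. Convexity and \eqref{nw} would then give $\gamma_+(X(\tau_2),\tau_2)>1$.

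In all cases, strict concavity of $\log\Yb$ gives $K<1$ on $(1,\rho)$. By \eqref{marg}, Lemma \ref{root} and the proof of Theorem \ref{thm1}, $\psi$ is analytic in $|z|<\rho$ and at the ordinary points of $|z|=\rho$. By \eqref{stat}, it has the required form at $\pm\rho$. So $\psi$ is admissible at $\rho$, and it remains to find $\kappa_+(\psi)$. Note that $1-K$ has a simple zero in $t$ if $\rho^c=\Yb(\rho)$, and is nonzero at $\rho$ otherwise.

(a) We have $G_1(\rho)<1$. By \eqref{nw} and Lemma \ref{pos}(b), $M(\rho,\rho^c)>0$. So $\psi$ has a simple pole at $\rho$.

(b) The divided difference in $M(z,z^c)$ is analytic in $t$, except for a simple pole in category II. So $\psi$ has a pole of order at most $d$ in $t$, and $\kappa_+(\psi)\le\kappa_1$. Equality holds because the coefficients of $\psi$ dominate those of $\varphi_1$.

(c) The category is not II, so $d\le1$ and the divided difference is analytic in $t$. If $d=1$, then $S_1$ is open and $M(z,z^c)$ has a simple pole in $t$. If $d=0$, then $M(\tau_1,w)>0$ by Lemma \ref{pos}(b). In both cases $\psi$ has a pole of order $d+1$ in $t$.

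(d) Suppose $\gamma_+(w,w)<1$. By \eqref{stat}, $\psi$ is an affine combination of $\varphi_1$ and $\varphi_2$ with coefficients analytic at $w$. Hence $\kappa_+(\psi)\le\max(\kappa_1,\kappa_2)$, and equality again follows by domination.

Suppose $\gamma_+(w,w)=1$. By Lemma \ref{cross}, we can choose the labels so that $X(w)<w$. Then \eqref{pole} holds, and
\[
N[z;z,Y(z)]=\frac{C(z)}{(w-z)(w-Y(z))}+N_0[z;z,Y(z)].
\]
With $j=1(Y(w)=w)$, this has a pole of order $\ell+j$ in $t$, with a positive leading coefficient. The term $q_1\varphi_1$ is nonnegative for real $z\in(1,w)$, and its pole has order at most $d\le1+j\le\ell+j$. So $M(z,z)$ has a pole of order $\ell+j$. Since $1-K$ has a zero of order $\ell-j$, the pole of $\psi$ has order $2\ell$, and $\kappa_+(\psi)=1$.

We finally consider the oscillation. Under (v-a), the point $-\rho$ is ordinary, so assume the arithmetic case. In (b), $K(-\tau_1)\ne1$, and under \eqref{noosc} both terms of $M$ have poles of order less than $d$ in $t_-$, as in the proof of Theorem \ref{thm1}. If $c=0$, then $\gamma_+(-\rho,1)<1$, so \eqref{stat} gives $\kappa_-(\psi)\le\kappa_-(\varphi_1)$ at the radius $\rho$. In (a) and (c), this is less than $\kappa_+(\psi)$.
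\end{proof}

\section{Exact tail asymptotics with closed faces}\label{s5}

We now drop (vi). On a closed face $S_k$, the chain steps away from the origin with some probability $u_k$, and towards it with some probability $v_k$. Condition (iv) for this face reads $u_k<v_k$. Put $\beta_k=v_k/u_k\in(1,\infty]$. The \emph{reduced process} is obtained by setting $u_k=0$ and $v_k=1$ on every closed face. We mark its quantities with a prime.

\begin{theorem}\label{thm3}
Under (i)--(iv), the reduced process satisfies (i)--(iv) and (vi), and the following hold.
\begin{itemize}
\item[(a)] If $S_1$ is open or $\beta_1>\tau_1'$, then $\nu(n,0)$ has exact asymptotic $h_1'(n)$. The oscillation is $0$ if that of $\nu'(n,0)$ is.
\item[(b)] If $S_1$ is closed, then $\nu(n,0)$ has exact asymptotic $\beta_1^{-n}$ when $\beta_1<\tau_1'$, and $n^{d'/\ell'}\beta_1^{-n}$ when $\beta_1=\tau_1'$. The oscillation is $0$.
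\item[(c)] The exact asymptotic of $P(L_1+cL_2=n)$ is the most slowly decaying among those of $P(L_1'+cL_2'=n)$, $\nu(n,0)$ and, if $c=1$, $\nu(0,n)$. The oscillation is $0$ under (v-a).
\end{itemize}
\end{theorem}

\begin{remark}\label{rem3}
The formulas of \cite{KM} are also stated for closed faces, but they can fail there. For instance, if $S_2$ is closed and $\beta_2<Y(\alpha_1)$, they give a decay rate for $\nu(n,0)$ which varies with $\beta_2$. By Theorem \ref{thm3}, the true rate does not depend on $\beta_2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm3}]
The ratio $\nu(s)/\nu(0,0)$ is the mean number of visits to $s$ during an excursion from the origin. An excursion which enters a closed face stays there until it ends. Outside the closed faces, these means are therefore the same for the two processes.

If a closed face $S_k$ is entered at distance $i$ from the origin, the mean numbers of visits to its points have generating function
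\[
\frac{1-z^i}{u_kz+v_k/z-u_k-v_k}=\frac{z+\dots+z^i}{v_k-u_kz}.
\]
By (i) and (ii), arbitrarily large $i$ occur. Hence the reduced process is irreducible and positive recurrent, and the other conditions are clear. With $C=\nu(0,0)/\nu'(0,0)$, we obtain $\nu=C\nu'$ outside the closed faces, and
\[
\varphi_k(z)=\frac{C\varphi_k'(z)}{v_k-u_kz}\qquad\text{if $S_k$ is closed}.
\]
Now (a) and (b) follow from the expansions in the proof of Theorem \ref{thm1} and from Lemma \ref{inv}.

For (c), the generating function
\[
\psi(z)=C\psi'(z)+(\varphi_1-C\varphi_1')(z)+(\varphi_2-C\varphi_2')(z^c)
\]
is admissible at the smallest of the radii of the three sequences. Since $\nu\ge C\nu'$, its $n$-th coefficient lies between the maximum and the sum of $CP(L_1'+cL_2'=n)$, $\nu(n,0)$ and $c\,\nu(0,n)$, for $n\ge1$. Lemma \ref{inv} gives the result.
\end{proof}

\section{Application to a tandem queue and other examples}\label{s6}

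\begin{example}\label{ex1}
Customers arrive at node 2 at rate $\lambda$, are served there at rate $\mu_2$, and then at node 1 at rate $\mu_1$. Let $\lambda<\mu_1\le\mu_2$ and $\lambda+\mu_1+\mu_2=1$. Then
\[
\gamma_+=\lambda y+\mu_2x/y+\mu_1/x,\qquad \gamma_1=\lambda y+\mu_2+\mu_1/x,\qquad \gamma_2=\lambda y+\mu_2x/y+\mu_1.
\]
For $c=1$ we find $\sigma=\tau_1=Y(\tau_1)=\mu_1/\lambda$, $\tau_2=\Yb(\tau_1)=\mu_2/\lambda$ and $X(\tau_2)=1$.

Let $\mu_1<\mu_2$. Theorem \ref{thm2}(b) gives $\sigma^{-n}$ for $L_1+L_2$, in agreement with the product form solution. Theorem 5(c) of \cite{KM} gives $n\sigma^{-n}$. Next make server 1 slightly faster while node 2 is empty. Then $\tau_1$ moves above $\sigma$, and case (b) persists. The asymptotic is $\tau_1^{-n}$, whereas Theorem 5(a) of \cite{KM} gives $\sigma^{-n}$.

Let $\mu_1=\mu_2$, so that $\sigma=x_{\max}$, and make each server slightly faster while the other node is empty. Then $\tau_1=\sigma<\tau_2$ and $G_1(\tau_1)<1$. Theorem \ref{thm2}(c) gives $n^{-1/2}\sigma^{-n}$, whereas Theorem 5(e) of \cite{KM} gives $\sigma^{-n}$.
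\end{example}

\begin{example}\label{ex2}
Let $\gamma_+=(x+3/x+y+1/y)/6$, $\gamma_1=(y+1/x)/2$, $\gamma_2=(x+1/y)/2$ and $\gamma_0=(1+x)/2$. Then $\tau_1=x_{\max}=3$, $Y(3)=\Yb(3)=1$ and $G_1(3)=2/3$. Theorem \ref{thm2}(c) gives $n^{-1/2}3^{-n}$ for $L_1$, whereas Theorem 4(d) of \cite{KM} gives $3^{-n}$.
\end{example}

\begin{example}\label{ex3}
For $0<p<q=1-p$ and $\delta,\epsilon\in(0,1)$, let
\begin{align*}
\gamma_+&=(px+q/x)(py+q/y),&\gamma_1&=1/x,\\
\gamma_2&=x((1-\delta)y+\delta/y),&\gamma_0&=(1-\epsilon)xy+\epsilon y.
\end{align*}
Conditions (i)--(iv), (v-b) and (vi) hold, while (v-a) and (v-c) fail. We have $\alpha_1=x_{\max}$ and $Y(\alpha_1)=\sqrt{q/p}>1$. Since $m_1=m_2<0$, convexity gives $yX(y)>1$ for $y>1$. Hence $\alpha_2\to1$ as $\delta\to0$. For small $\delta$, the category is thus II, with $\tau_1<\alpha_1$.

After its first step, an excursion keeps the parity of $i+j$ until it enters $S_1$. So $\varphi_2/\nu(0,0)=(1-\epsilon)f_{\rm e}+\epsilon f_{\rm o}$, where $f_{\rm e}$ is even, $f_{\rm o}$ is odd, and neither depends on $\epsilon$. As $\varphi_2$ has a simple pole at $\tau_2$, it has one at $-\tau_2$ for all but at most one $\epsilon$. Because $\gamma_2(-\tau_1,-\tau_2)=\gamma_2(\tau_1,\tau_2)>1$, equation \eqref{kernel} then gives $\varphi_1$ a pole at $-\tau_1$. The oscillation of $\nu(n,0)$ is therefore nonzero.
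\end{example}

\section{Concluding remarks}\label{s7}

(\emph{Probabilistic meaning}) Each leading coefficient in Lemma \ref{pos} is the stationary flux $\Phi(H)$ of a harmonic function through the vertical axis. It is positive because $H$ is dominated on that axis, but not everywhere, by an integrable Lyapunov function. This comparison takes the place of the large deviation lower bound.

(\emph{Other directions}) We have used integer powers of $z$ and the fact that the kernel is quadratic in each variable. Directions with irrational slope and walks with larger jumps are not covered here. For the latter, see \cite{IR,KM2}.

\end{document}
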